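\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Twisted Paper Cylinders and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Montgomery and Schwartz proved that a flat cylinder of height $1$,
smoothly and isometrically embedded in $\R^3$ with linked boundary
curves, has circumference greater than $2$. We give a one-page proof
based on the second derivative test. It makes no use of the rulings
of a flat surface. The same two lemmas identify the limiting shape as
the circumference tends to $2$. We also verify the example which
shows that the bound is sharp.
\end{abstract}

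\section{Introduction}

\subsection{Context}

This paper gives a simpler proof of the theorem of Montgomery and
Schwartz [{\bf MS}] on the shortest twisted paper cylinder. Their
theorem is a companion to Schwartz's solution [{\bf S}] of the
Halpern--Weaver conjecture [{\bf HW}] on the shortest paper Moebius
band.

There are two proofs in [{\bf MS}]. Both begin by partitioning the
cylinder into {\it bends\/}, which are straight segments running from
one boundary curve to the other. To get the partition one needs the
classical ruling theorem for flat surfaces [{\bf Spi}, Chapter 5],
followed by an extension across the planar regions. The second proof,
which is the simplest earlier one that we know, continues with a
lemma on diameters of convex hulls and an isotopy by dilations. It
excludes the borderline case by enlarging the cylinder.

None of these four steps is needed here. We use the curvature of the
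surface at a single point, where an explicit function has its maximum.
The argument draws on the following earlier ideas.
\begin{itemize}
\item The second proof in [{\bf MS}] uses bends to see that each
point of one boundary curve is at distance at least $1$ from some
point of the other, and it plays this fact against the length of the
boundary. We keep that plan. Our main contribution is a direct proof
of the fact, in Lemma \ref{far}.
\item A closed surface in $\R^3$ has positive curvature at a point
farthest from the origin. This classical argument underlies the
work of Tompkins [{\bf T}] and many later results; see [{\bf CFM}].
We adapt it to a strip by subtracting a quadratic function of the
flat coordinates from the squared distance.
\item It is well known that a loop of length $\lambda$ fits in a ball
of radius $\lambda/4$. See [{\bf CK}], and see [{\bf B}] for
averaging arguments of the kind we use in Lemma \ref{ball}.
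\end{itemize}

\subsection{The Aspect Ratio Bound}

Give $\Gamma_\lambda=(\R/\lambda\Z)\times[0,1]$ its flat metric, with
coordinates $(s,t)$. A {\it paper cylinder\/} of {\it aspect ratio\/}
$\lambda$ is a smooth isometric immersion
$I:\Gamma_\lambda\to\R^3$. Its boundary loops are
\[
F(s)=I(s,0),\qquad G(s)=I(s,1).
\]
We use the same letters for their images. The cylinder is
{\it twisted\/} if $F$ and $G$ are disjoint and no topological
$2$-sphere separates them.

\begin{theorem}[Montgomery--Schwartz]
\label{bound}
Every twisted paper cylinder, embedded or not, has $\lambda>2$.
\end{theorem}

We show that when $\lambda\le 2$ the sphere of radius $1/2$ about the
center of mass of $G$ separates $F$ from $G$. It will follow that a
plane separates them too. This covers both of the weaker hypotheses
allowed in [{\bf MS}]: that $F$ meets the convex hull of $G$, or that
the images of $F$ and $G$ meet under every linear projection.

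\subsection{Limiting Behavior}

The {\it right-isosceles cylinder map\/} $J_*:\Gamma_2\to\R^3$ of
[{\bf MS}] is given, for $|s|\le1$, by
\[
J_*(s,t)=
\begin{cases}
(|s|,\ t,\ 0) & \text{if } |s|+t\le 1,\\
(1-t,\ 1-|s|,\ 0) & \text{if } |s|+t\ge 1.
\end{cases}
\]
The segments $s=0$, $s=1$ and $|s|+t=1$ cut $\Gamma_2$ into four
triangles, and $J_*$ maps each of them isometrically onto the same
right isosceles triangle. The other two results of [{\bf MS}] are as
follows.

\begin{theorem}[Montgomery--Schwartz]
\label{limit}
Let $I_n:\Gamma_{\lambda_n}\to\R^3$ be twisted paper cylinders with
$\lambda_n\to2$. After composing each $I_n$ with suitable isometries
of its domain and range, the maps $J_n(s,t)=I_n(\lambda_ns/2,t)$
converge to $J_*$ uniformly on $\Gamma_2$.
\end{theorem}

\begin{theorem}[Montgomery--Schwartz]
\label{sharp}
Every $\lambda>2$ is the aspect ratio of an embedded paper cylinder
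bounded by a Hopf link.
\end{theorem}

Theorem \ref{limit} comes from the case of equality in our proof of
Theorem \ref{bound}. For Theorem \ref{sharp} we have no new idea. We
write out the example from [{\bf MS}] for completeness.

\subsection{Organization}

The whole proof of Theorem \ref{bound} is in \S\ref{secbound}. We
prove Theorem \ref{limit} in \S\ref{seclimit} and Theorem \ref{sharp}
in \S\ref{secsharp}.

\section{The Proof of the Bound}
\label{secbound}

\subsection{Two Lemmas}

We regard a paper cylinder $I$ as a periodic map on $\R\times[0,1]$,
and we write derivatives as subscripts. All we need from differential
geometry is this form of Gauss's theorem:
\begin{equation}
\label{gauss}
\text{at each point there is a unit vector $v\in\R^2$ with $I_{vv}=0$.}
\end{equation}
Indeed, differentiating $I_s\cdot I_s=I_t\cdot I_t=1$ and
$I_s\cdot I_t=0$ shows that the second derivatives of $I$ are normal
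to the surface. So $I_{vv}$ is a quadratic form in $v$ times the unit
normal. The form has a null vector because its determinant is
$I_{ss}\cdot I_{tt}-I_{st}\cdot I_{st}
=(I_{ss}\cdot I_t)_t-(I_{st}\cdot I_t)_s=0$.

\begin{lemma}
\label{far}
For each $x\in F$ there is some $y\in G$ with $\|x-y\|\ge1$. The same
holds with $F$ and $G$ exchanged.
\end{lemma}

\startproof
Translate so that $x=I(0,0)=0$, and suppose that $c=\max\|G\|^2<1$.
Put $M=\max\|I\|$ and consider
\[
u(s,t)=\|I(s,t)\|^2-s^2-ct^2
\qquad\text{on }[-M,M]\times[0,1].
\]
We have $u\le0$ on the bottom of this rectangle because
$\|F(s)\|\le|s|$, on the top by the choice of $c$, and on the sides
by the choice of $M$. However, $u(0,t)=(1-c)t^2+o(t^2)$ is positive
for small $t>0$. So, for small $\epsilon>0$, the function
$u+\epsilon s^2$ attains its maximum at an interior point. At that
point take $v=(\alpha,\beta)$ as in \eqref{gauss}. Then
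$(\|I\|^2)_{vv}=2\|I_v\|^2=2\alpha^2+2\beta^2$, and so
\[
(u+\epsilon s^2)_{vv}=2\epsilon\alpha^2+2(1-c)\beta^2>0.
\]
This cannot happen at a maximum. To exchange $F$ and $G$, replace $t$
by $1-t$.
\endproof

The {\it center\/} of a loop $\gamma:\R/\lambda\Z\to\R^3$ is its mean
value $m_\gamma$.

\begin{lemma}
\label{ball}
If $\gamma$ is $1$-Lipschitz then $\|\gamma(s)-m_\gamma\|\le\lambda/4$
for all $s$. If equality holds at $s$ then
$\gamma(s+r)=\gamma(s)+|r|e$ for $|r|\le\lambda/2$, where $e$ is the
unit vector pointing from $\gamma(s)$ to $m_\gamma$. In particular,
the inequality is strict when $\gamma$ is differentiable.
\end{lemma}

\startproof
We may assume $\gamma(s)\ne m_\gamma$. With $e$ as in the statement,
\[
\|m_\gamma-\gamma(s)\|
=\frac1\lambda\int_{-\lambda/2}^{\lambda/2}
 e\cdot\big(\gamma(s+r)-\gamma(s)\big)\,dr
\le\frac1\lambda\int_{-\lambda/2}^{\lambda/2}|r|\,dr=\frac\lambda4.
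\]
Equality makes the two integrands agree for all $r$, and this forces
$\gamma(s+r)-\gamma(s)=|r|e$.
\endproof

\subsection{Proof of Theorem \ref{bound}}

Suppose $\lambda\le2$. By Lemma \ref{ball}, every $y\in G$ has
$\|y-m_G\|<1/2$. Given $x\in F$, choose $y$ as in Lemma \ref{far}.
Then
\[
\|x-m_G\|\ge\|x-y\|-\|y-m_G\|>1/2.
\]
So the sphere of radius $1/2$ about $m_G$ has $G$ inside it and $F$
outside it. The cylinder is not twisted.
\endproof

\noindent
{\bf Remark:} By symmetry, the sphere of radius $1/2$ about $m_F$ has
$F$ inside it and $G$ outside it. Thus every point of either loop is
strictly closer to its own center than to the other center. So, when
$\lambda\le2$, the perpendicular bisector of $m_F$ and $m_G$ is a
plane which strictly separates $F$ from $G$.

\section{Proof of Theorem \ref{limit}}
\label{seclimit}

Translate so that $J_n(0,0)=0$. The map $J_n$ is
$(\lambda_n/2)$-Lipschitz. By the Arzel\`a--Ascoli theorem, it is
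enough to show that every uniform limit $J$ of a subsequence equals
$J_*$ up to isometries of $\Gamma_2$ and $\R^3$.

The map $J$ is $1$-Lipschitz. In this section $F$ and $G$ denote its
boundary loops. The conclusion of Lemma \ref{far} passes to the limit,
so it holds for $F$ and $G$. By Lemma \ref{ball}, the top loop of
$I_n$ lies in the open ball of radius $\lambda_n/4$ about its center.
Since $I_n$ is twisted, the bottom loop meets the closure of this
ball. In the limit we get a point $x\in F$ with $\|x-m_G\|\le1/2$.
Apply isometries so that $x=F(0)=0$.

\medskip\noindent
{\bf The Boundary:}
Lemma \ref{far} gives $y=G(\sigma)$ with $\|y\|\ge1$. By Lemma
\ref{ball},
\[
1\le\|y\|\le\|y-m_G\|+\|m_G\|\le\tfrac12+\tfrac12.
\]
So $\|y\|=1$ and $m_G=y/2$, and the case of equality in Lemma
\ref{ball} gives
\[
G(\sigma+r)=(1-|r|)\,y,\qquad |r|\le1.
\]
In particular $0\in G$. Using Lemma \ref{far} again, we find $w\in F$
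with $\|w\|\ge1$. As $F$ is a $1$-Lipschitz map on $\R/2\Z$ with
$F(0)=0$, we must have $\|w\|=1$ and $F(s)=|s|\,w$ for $|s|\le1$.

\medskip\noindent
{\bf The Right Angle:}
This step follows [{\bf MS}, Lemma 2.4]. For $0<\tau<1$, the point
$\tau w\in F$ is at distance at least $1$ from some point of the
segment $G$, and hence from one of its ends. That end is not $0$, so
$\|\tau w-y\|\ge1$. This says that $w\cdot y\le\tau/2$. Letting
$\tau\to0$ we get $w\cdot y\le0$. Therefore
\[
\sqrt2\le\|w-y\|=\|J(1,0)-J(\sigma,1)\|
\le{\rm dist}_{\Gamma_2}\big((1,0),(\sigma,1)\big)\le\sqrt2.
\]
Equality throughout means that $w\cdot y=0$ and $\sigma=0$ in
$\R/2\Z$. Rotate so that $w=(1,0,0)$ and $y=(0,1,0)$. Now $J=J_*$ on
$\partial\Gamma_2$, which contains the vertices of all four triangles.

\medskip\noindent
{\bf The Interior:}
If $J$ agrees with $J_*$ at the ends of a segment in one of the
triangles, then it preserves the distance between these ends. Being
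$1$-Lipschitz, it agrees with $J_*$ along the whole segment. Apply
this first to the sides of each triangle, and then to the segments
joining two points on the sides. We conclude that $J=J_*$.
\endproof

\section{Proof of Theorem \ref{sharp}}
\label{secsharp}

We follow [{\bf MS}, \S4], where the rounding of folds is modeled on
[{\bf HW}].

\medskip\noindent
{\bf The Surface:}
Let $T=\{(x_1,x_2): x_1,x_2\ge0,\ x_1+x_2\le1\}$. For small
$\delta>0$ and $k=1,2,3,4$, put $T_k=T\times\{k\delta\}$. Fix a smooth
convex U-shaped arc, of length $\ell$ say, which begins and ends with
parallel segments at distance $1$ and whose chord is perpendicular to
them. To join $T_j$ to $T_k$ along a side of $T$, scale the U by
$|j-k|\delta$, set it in a vertical plane perpendicular to that side
so that it bulges away from $T$, and sweep it along the side. The
result is a flat rectangle which continues both triangles smoothly.
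Make these four joins:
\begin{itemize}
\item $T_1$ to $T_2$, and $T_3$ to $T_4$, along the hypotenuse;
\item $T_1$ to $T_3$ along the leg $x_1=0$;
\item $T_2$ to $T_4$ along the leg $x_2=0$.
\end{itemize}
Apart from their attaching edges, rectangles on different sides lie
over disjoint regions outside $T$. The two on the hypotenuse lie at
different heights. So the union is an embedded flat annulus $S$.

\medskip\noindent
{\bf The Aspect Ratio:}
Put $\eta=\delta\ell/\sqrt2$. Unroll $S$ into the $(s,t)$-plane in the
order $T_1,T_2,T_4,T_3$, starting with $T_1$ in the position of $T$.
The triangles appear as in $\Gamma_2$, except that the four rectangles
insert the successive translations
\[
(\eta,\eta),\qquad(2\delta\ell,0),\qquad(\eta,-\eta),\qquad
(2\delta\ell,0).
\]
We get a region with horizontal period $L=2+2\eta+4\delta\ell$,
bounded below by a graph with values in $[0,\eta]$ and above by a
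graph with values in $[1,1+\eta]$. For $\eta<a<b<1$, the band
$a\le t\le b$ is an embedded paper cylinder, after scaling, of aspect
ratio $L/(b-a)$. Sliding in the $t$ direction shows that its boundary
is isotopic to $\partial S$. Every ratio greater than $L/(1-\eta)$
occurs, and $L/(1-\eta)\to2$ as $\delta\to0$.

\medskip\noindent
{\bf The Link:}
One component of $\partial S$ consists of the legs $x_2=0$ of $T_1$
and $T_3$, a U joining them near the vertex $(0,0)$, and a chain of
three U's joining them near the vertex $(1,0)$. The chain lies in two
vertical half-planes which share the line over $(1,0)$. Their union is
a topological plane that meets $\partial S$ only in the chain. Within
this plane we can isotope the chain, keeping its ends fixed, to a
vertical segment. The component becomes a convex loop in the plane
$x_2=0$, crossing the $x_3$-axis at heights $\delta$ and $3\delta$.
In the same way, the other component becomes a convex loop in the
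plane $x_1=0$, crossing the axis at heights $2\delta$ and $4\delta$.
The crossings alternate, so the loops form a Hopf link.
\endproof

\section{References}

\noindent
[{\bf B}] G. M. Bergman, {\it Mapping radii of metric spaces\/},
Pacific J. Math. {\bf 236} (2008), 223--261.
\vskip 9pt\noindent
[{\bf CFM}] S. Canevari, G. M. de Freitas and F. Manfio,
{\it Submanifolds with nonpositive extrinsic curvature\/},
arXiv:1507.02523.
\vskip 9pt\noindent
[{\bf CK}] G. D. Chakerian and M. S. Klamkin, {\it Minimal covers for
closed curves\/}, Math. Mag. {\bf 46} (1973), 55--61.
\vskip 9pt\noindent
[{\bf HW}] B. Halpern and C. Weaver, {\it Inverting a cylinder through
isometric immersions and isometric embeddings\/}, Trans. Amer. Math.
Soc. {\bf 230} (1977), 41--70.
\vskip 9pt\noindent
[{\bf MS}] N. Montgomery and R. E. Schwartz, {\it The optimal twisted
paper cylinder\/}, arXiv:2309.14033.
\vskip 9pt\noindent
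[{\bf S}] R. E. Schwartz, {\it The optimal paper Moebius band\/},
Ann. of Math. (2) {\bf 201} (2025), 291--305.
\vskip 9pt\noindent
[{\bf Spi}] M. Spivak, {\it A Comprehensive Introduction to
Differential Geometry\/}, Vol. 3, 3rd ed., Publish or Perish, 1999.
\vskip 9pt\noindent
[{\bf T}] C. Tompkins, {\it Isometric embedding of flat manifolds in
Euclidean space\/}, Duke Math. J. {\bf 5} (1939), 58--61.

\end{document}
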